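\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate,esint}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\R{{\mathbb R}}
\def\mL{{\mathbb L}}
\def\mS{{\mathbb S}}
\def\mE{{\mathbb E}}
\def\mP{{\mathbb P}}
\def\sL{{\mathscr L}}
\def\sD{{\mathscr D}}
\def\cC{{\mathcal C}}
\def\cE{{\mathcal E}}
\def\cK{{\mathcal K}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\cR{{\mathcal R}}
\def\cT{{\mathcal T}}
\def\eps{\varepsilon}
\def\e{\mathrm{e}}
\def\p{\partial}
\def\tr{\mathrm{tr}}
\def\dv{\mathrm{div}}
\def\dif{\,\mathrm{d}}
\def\<{\langle}
\def\>{\rangle}
\def\leq{\leqslant}
\def\geq{\geqslant}
\allowdisplaybreaks

\begin{document}

\title[Kolmogorov operators with critical H\"older drifts]{Maximal $L^p$-regularity for Kolmogorov type operators with drifts of critical H\"older regularity}
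\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the degenerate operator
$$
\sL_t=\tr\big(a(t,x)\nabla^2_{x_n}\big)+\mbox{$\sum_{j=1}^n$}F_j(t,x)\cdot\nabla_{x_j},
$$
where, for $j<n$, $F_j$ depends on $(t,x_1,\dots,x_{j+1})$ and $\nabla_{x_{j+1}}F_j$ is nondegenerate. For $a=a(t)$ and $F=(x_2,\dots,x_n,0)$, Chen and Zhang showed that the resolvent of $\p_t+\sL_t$ gains $2/\nu_j$ derivatives in $x_j$ in $L^p$, where $\nu_j=1+2(n-j)$. We prove the same gain in all spaces $L^q_tL^p_x$, $1<p,q<\infty$, when $a$ has small mean oscillation in $x$, $\nabla_{x_{j+1}}F_j$ is H\"older continuous, and $F_j$ is only H\"older continuous in $x_i$, $i\leq j$, with the scaling-critical exponent $(\nu_j-2)/\nu_i$ and a small constant. Above these exponents, uniform continuity of $\nabla_{x_{j+1}}F_j$ suffices. For every $p$ we show that no exponent can be lowered, that smallness cannot be omitted, and that at the critical exponents uniform continuity of $\nabla_{x_{j+1}}F_j$ does not suffice. The main step is to sum the resonant part of $F\cdot\nabla u$ by velocity averaging.

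\bigskip
\noindent\textbf{Keywords}: Kolmogorov operators, maximal regularity, critical H\"older drift, velocity averaging

\noindent\textbf{2020 Mathematics Subject Classification}: 35H10, 35K70, 42B25, 60H30
\end{abstract}

\maketitle

\section{\bf Introduction}

Let $n\geq2$, $1\leq d_1\leq\dots\leq d_n$ and $N=d_1+\dots+d_n$. Write $x=(x_1,\dots,x_n)\in\R^N$ with $x_j\in\R^{d_j}$, and $\nabla_j=\nabla_{x_j}$. The subject of this paper is the operator
\begin{equation}\label{L}
\sL_t:=\tr\big(a(t,x)\nabla_n^2\big)+\sum_{j=1}^nF_j(t,x)\cdot\nabla_j .
\end{equation}
Here $a$ and $F$ are Borel functions and $F(\cdot,0)$ is locally bounded. For $j<n$, the function $F_j$ depends only on $(t,x_1,\dots,x_{j+1})$ and is $C^1$ in $x_{j+1}$. Put
$$
\nu_j:=1+2(n-j),\qquad \Theta_rx:=(r^{\nu_1}x_1,\dots,r^{\nu_n}x_n),\qquad \ell(x):=\max_j|x_j|^{1/\nu_j}.
$$
Suppose for a moment that the $d_j$ are equal, that $a=a(t)$ is bounded and uniformly elliptic, and that $F=(x_2,\dots,x_n,0)$. Chen and Zhang \cite[Theorem 1.1]{CZ} proved that the solution of $(\lambda-\p_t-\sL_t)u=f$ then satisfies
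\begin{equation}\label{CZ}
\big\|\Delta_{x_j}^{1/\nu_j}u\big\|_{L^p(\R^{1+N})}\leq C\|f\|_{L^p(\R^{1+N})},\qquad 1\leq j\leq n,\quad 1<p<\infty,\quad\lambda\geq0,
\end{equation}
where $\Delta^s:=-(-\Delta)^s$. We ask how rough the drift can be for this to remain true. The dilations $(r^2t,\Theta_rx)$ suggest an answer, since they preserve the H\"older seminorm of $F_j$ in $x_i$ of order
\begin{equation}\label{crit}
(\nu_j-2)/\nu_i,\qquad 1\leq i\leq j<n.
\end{equation}
For the kinetic operator $\Delta_v+(v+b(t,x))\cdot\nabla_x$ this is the $C^{1/3}$-seminorm of $b$.

Fix $\kappa\geq1$ and $\eta\in(0,1]$. Let $\mS_\kappa$ be the set of symmetric $d_n\times d_n$-matrices with eigenvalues in $[\kappa^{-1},\kappa]$. For $j<n$, fix a compact convex set $\cE_j$ of $d_j\times d_{j+1}$-matrices of rank $d_j$. A \emph{characteristic} is any solution of $\dot\theta_t=F(t,\theta_t)$ on $\R$, and a \emph{tube} of radius $r$ is a set
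$$
Q_r(\tau,\theta):=\{(t,x):|t-\tau|<r^2,\ \ell(x-\theta_t)<r\},
$$
where $\theta$ is a characteristic. Our hypotheses involve two parameters $\delta,r_0>0$.

\begin{enumerate}
\item[\bf(H1)] $a$ takes values in $\mS_\kappa$, and $A_j:=\nabla_{j+1}F_j$ takes values in $\cE_j$ for $j<n$.
\item[\bf(H2)] For each $j<n$ there is $(\alpha_j,\beta_j)\in\{(0,\eta),(\eta,0)\}$ such that, for $r=\ell(x-y)\leq r_0$,
\begin{align*}
|F_j(t,x)-F_j(t,y)|&\leq\delta\,r^{\nu_j-2}(r/r_0)^{\alpha_j}\quad\text{if }x_{j+1}=y_{j+1},\\
|A_j(t,x)-A_j(t,y)|&\leq\delta\,(r/r_0)^{\beta_j},\\
|F_n(t,x)-F_n(t,y)|&\leq\delta\,r_0^{-1}(r/r_0)^\eta .
\end{align*}
\item[\bf(H3)] For each tube $Q$ of radius at most $r_0$ there is a measurable $\bar a:\R\to\mS_\kappa$ with $\fint_Q|a(t,x)-\bar a(t)|\dif x\dif t\leq\delta$.
\end{enumerate}

Under (H1) and (H2), $F$ is continuous in $x$ with linear growth. So every point lies on a characteristic, which need not be unique.

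Let $\sD$ be the space of functions $u(t,x)$ that vanish for large $|t|$ and are Lipschitz in $t$ with respect to every Schwartz seminorm in $x$. We write $\|\cdot\|$ for the norm of $\mL:=L^q(\R;L^p(\R^N))$. The main result is the following.

\begin{theorem}\label{Main}
Let $p,q\in(1,\infty)$. There are $\delta,C>0$, depending only on $p,q,\kappa,\eta$, the dimensions and the sets $\cE_j$, with the following property. If {\rm(H1)--(H3)} hold for some $r_0>0$, then for all $\lambda\geq Cr_0^{-2}$ and $u\in\sD$,
\begin{equation}\label{est}
\lambda\|u\|+\|\nabla_n^2u\|+\sum_{j=1}^n\big\|\Delta_{x_j}^{1/\nu_j}u\big\|\leq C\|f\|,\qquad f:=(\lambda-\p_t-\sL_t)u.
\end{equation}
Moreover, $(\lambda-\p_t-\sL_t)\sD$ is dense in $\mL$. Hence $f\mapsto u$ extends uniquely to a bounded operator $\cR_\lambda$ on $\mL$, and the inequality in \eqref{est} holds for all $f\in\mL$ with $u=\cR_\lambda f$.
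\end{theorem}

For the operator of \cite{CZ} the hypotheses hold with every $r_0$, so every $\lambda>0$ is allowed. By It\^o's formula $\cR_\lambda$ is then the usual resolvent, and \eqref{CZ} follows, the case $\lambda=0$ by a passage to the limit. Every $\lambda>0$ is still allowed if one adds to each $F_j$, $j<n$, a term $b_j(t,x_1,\dots,x_j)$ whose seminorms of orders \eqref{crit} are small.

In general only small scales matter. Suppose that $F_n$ is H\"older continuous and that $a$ is uniformly continuous, or of class VMO for the metric $\ell(x-y)$. (Such conditions are always meant in $x$, uniformly in $t$.) Then (H2) and (H3) hold for some $\eta$ and $r_0$ in each of two situations:
\begin{enumerate}[(a)]
\item the seminorms of $F_j$ of the critical orders \eqref{crit} are small at small distances, and $A_j$ is H\"older continuous;
\item $F_j$ is H\"older continuous with exponents larger than \eqref{crit} and arbitrary constants, and $A_j$ is uniformly continuous.
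\end{enumerate}
The second theorem shows that the exponents, the smallness in (a) and the distinction between (a) and (b) are all needed.

\begin{theorem}\label{Sharp}
Let $d_1=\dots=d_n=d$, $p\in(1,\infty)$ and
$$
\sL_t=\Delta_{x_n}+\sum_{k=2}^nx_k\cdot\nabla_{k-1}+b\cdot\nabla_j .
$$
Each of the following classes contains a bounded drift $b$ for which no constant $C$ satisfies
\begin{equation}\label{fail}
\sum_{k=1}^n\big\|\Delta_{x_k}^{1/\nu_k}u\big\|_p\leq C\big(\|(\p_t+\sL_t)u\|_p+\|u\|_p\big)\quad\text{for all }u\in\sD.
\end{equation}
\begin{enumerate}[\rm(i)]
\item The indices $i\leq j<n$ are arbitrary, and $b=b(t,x_i)$ has a prescribed nondecreasing modulus of continuity $\varpi$ with $\varpi(h)/h^{(\nu_j-2)/\nu_i}\to\infty$ as $h\to0$.
\item $j=n-1$, and $b=b(t,x_{n-1})$ is H\"older continuous of order $1/3$.
\item $j=n-1$, $b=b(t,x_{n-1},x_n)$ has a modulus of continuity $o(h^{1/3})$ in $x_{n-1}$, and $\nabla_nb$ is uniformly continuous with $|\nabla_nb|\leq1/2$.
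\end{enumerate}
\end{theorem}

Parts (ii) and (iii) concern the last link of the chain. We do not determine the exact modulus of continuity that $A_j$ must have in the critical case.

The operator \eqref{L} generates a chain of differential equations in which only the last equation is driven by a Brownian motion. Chaudru de Raynal and Menozzi \cite{CM} proved weak well-posedness and Krylov estimates for such chains strictly above the exponents \eqref{crit}, and showed that weak uniqueness can fail strictly below them. Schauder estimates above these exponents are in \cite{CHM}. In \cite{CM}, $A_j$ is H\"older continuous in $x_{j+1}$, and the authors expect this assumption to be technical. For maximal regularity, our theorems show that it is so above the critical exponents, but not at them.

The known $L^p$-estimates for second derivatives require much more of the drift. For linear drifts see \cite{BCM,BCLP}, and \cite{HMP} for nonlocal diffusions. Coefficients $a$ that are measurable in time and VMO in space were treated by Dong and Yastrzhembskiy \cite{DY} for the kinetic operator, in weighted mixed norms, and by Biagi and Bramanti \cite{BB} for linear chains, in $L^p$. Their conditions on $a$ imply (H3). For nonlinear drifts the closest result is due to Menozzi \cite{Me}, who proved Calder\'on--Zygmund estimates when $F$ is Lipschitz, $A_j$ is H\"older continuous and $a$ is continuous. We are not aware of an earlier estimate of type \eqref{CZ} in which $F_1,\dots,F_{n-1}$ are merely H\"older continuous, even with exponents above \eqref{crit}. Weights and nonlocal diffusions are not considered here.

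In the proof we linearize the operator along a characteristic, as in \cite{DM,CM}. We do this for each Littlewood--Paley block separately, as Hao, Wu and Zhang \cite{HWZ} did for Schauder estimates. The error is small, except for the resonant part, in the sense of Bony \cite{Bony}, of the product $F\cdot\nabla u$. In H\"older spaces this part is a geometrically convergent series. In $L^p$, at the critical exponents, its terms are only square summable, and Theorem \ref{Sharp}(iii) shows that their sum can be large. The new observation is that in case (a) the blocks of $F_j$ vary slowly in $x_{j+1},\dots,x_n$, so that the low frequencies of the product see only averages of $u$ in these variables. Because $u$ solves a transport equation, such averages are smaller than $u$ itself. This is the velocity averaging effect of \cite{GLPS}, and it makes the series converge.

Section 2 collects estimates for square functions, tubes and the linearized equation. Section 3 treats the resonant term. Theorems \ref{Main} and \ref{Sharp} are proved in Sections 4 and 5.

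We write $\|(g_k)\|:=\|(\sum_k|g_k|^2)^{1/2}\|$ for a sequence of functions, and we omit $t$ when it is only a parameter. In Sections 2--4, the constants implied by $\lesssim$ depend only on the data listed in Theorem \ref{Main}, and never on $\delta$ or $\lambda$.

\section{\bf Preliminaries}

Put $F^{[r]}(t,x):=r^2\Theta_{1/r}F(r^2t,\Theta_rx)$. The substitution $(t,x)\mapsto(r_0^2t,\Theta_{r_0}x)$ replaces $F,\lambda,r_0$ by $F^{[r_0]},r_0^2\lambda,1$. So in Sections 2--4 we assume (H1)--(H3) with $r_0=1$ and $\delta\leq1$.

\subsection{Square functions}
The balls $B(x,r)$ of the metric $\ell(x-y)$ have volume $cr^D$, where $D:=\sum\nu_jd_j$. Let $M$ be the corresponding uncentered maximal operator, acting in $x$. The \emph{spectrum} of a function is the support of its Fourier transform in $x$. Set
$$
\<g,\phi\>_{k,x}:=\int_{\R^N}g(x+\Theta_{2^{-k}}y)\phi(y)\dif y,\qquad\omega(y):=(1+|y|)^{-D-2}.
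$$
Since $\ell(y)\leq1+|y|$, we have
\begin{equation}\label{om}
\<|g|,\omega\>_{k,x}\lesssim Mg(x')\qquad\text{if }\ell(x-x')\leq2^{-k}.
\end{equation}

Fix a real even Schwartz function $\varphi$ with $\hat\varphi=1$ on $\{\ell\leq1\}$ and $\hat\varphi=0$ on $\{\ell\geq2\}$. Let $S_kg(x):=\<g,\varphi\>_{k,x}$ for $k\in\mathbb Z$. Put $P_0:=S_0$ and $P_k:=S_k-S_{k-1}$ for $k\geq1$. Thus $P_kg(x)=\<g,\psi\>_{k,x}$ for $k\geq1$, where $\psi$ has spectrum in $\{1/2\leq\ell\leq2\}$. We use the anisotropic Littlewood--Paley and Fefferman--Stein inequalities (see \cite{Ya}),
\begin{equation}\label{LP}
\|g\|\lesssim\|(P_kg)\|\lesssim\|g\|,\qquad\|(Mg_k)\|\lesssim\|(g_k)\|,
\end{equation}
which hold in $L^p(\R^N)$ and hence in $\mL$. With $u_k:=P_ku$, they give
\begin{equation}\label{N}
\|\nabla_n^2u\|+\sum_j\big\|\Delta_{x_j}^{1/\nu_j}u\big\|\lesssim\cN(u):=\|(4^ku_k)\|.
\end{equation}
Indeed, $|\nabla_n^2u_k|\lesssim4^kMu_k$. Also, $4^{-k}\Delta_{x_j}^{1/\nu_j}u_k$ is the convolution of $u_k$ in $x_j$ with a dilate of a kernel of size $O((1+|x_j|)^{-d_j-2/\nu_j})$, so the Fefferman--Stein inequality in $x_j$ applies.

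We need a version of Wilson's intrinsic square function \cite{Wi}. Let $L:=2D+2$, and let $\cT_0$ be the set of Schwartz functions with $|\nabla^i\phi(y)|\leq(1+|y|)^{-L}$ for $0\leq i\leq L$. For $k\geq1$ let $\cT_k$ consist of the elements of $\cT_0$ with integral zero. Define
$$
G_kg(x):=\sup_{\phi\in\cT_k}|\<g,\phi\>_{k,x}|,\qquad k\geq0.
$$
By translating $\phi$ we see that
\begin{equation}\label{flat}
G_kg(x)\lesssim G_kg(x')\qquad\text{if }\ell(x-x')\leq2^{-k}.
\end{equation}

\begin{lemma}\label{LG}
\begin{enumerate}[\rm(i)]
\item If $0\leq l\leq k$ and $g$ has spectrum in $\{\ell\leq2^{l+4}\}$, then $G_kg\lesssim2^{l-k}Mg$.
\item If $l>k$, $\phi\in\cT_0$ and $g$ has spectrum in $\{\ell\geq2^{l-2}\}$, then
$$
|\<g,\phi\>_{k,x}|\lesssim2^{L(k-l)}\<|g|,(1+|\cdot|)^{-L}\>_{k,x}.
$$
\item $\|(G_kg)\|\lesssim\|g\|$, and likewise in $L^p(\R^N)$.
\item For $\sigma\in(1,\infty)$ and $K\geq2$, with a constant that also depends on $\sigma$,
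$$
\fint_{B(x,2^{-k})}\Big(\sum_{l\geq k}(G_lg)^2\Big)^{1/2}\lesssim K^D\Big(\fint_{B(x,K2^{-k})}|g|^\sigma\Big)^{1/\sigma}+K^{-1}\<|g|,\omega\>_{k,x}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $k=0$ use \eqref{om}. Let $k\geq1$. From $g=S_{l+4}g$ we get
$$
|\nabla_ig(z)|\lesssim2^{l\nu_i}\big(1+2^l\ell(z-x)\big)^DMg(x).
$$
Hence $|g(x+\Theta_{2^{-k}}y)-g(x)|\lesssim2^{l-k}(1+|y|)^{D+1}Mg(x)$, and it remains to use $\int\phi=0$.

(ii) We may replace $\phi$ by $\phi-S_{l-k-4}\phi$. The moments of $\varphi$ of positive order vanish, so by Taylor's formula this function is $O(2^{L(k-l)}(1+|y|)^{-L})$.

(iii) By (i) and (ii), $G_kg\lesssim\sum_l2^{-|k-l|}MP_lg$. Now apply \eqref{LP}.

(iv) Apply (iii) in $L^\sigma$ to $g1_{B(x,K2^{-k})}$. If $g'$ is the remaining part of $g$, then on $B(x,2^{-k})$ and for $l\geq k$,
$$
G_lg'\lesssim2^{(l-k)(D-L)}\int_{|y|\geq K}|g(x+\Theta_{2^{-k}}y)|\,|y|^{-L}\dif y\lesssim2^{k-l}K^{-1}\<|g|,\omega\>_{k,x}.
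$$
Summing over $l$ finishes the proof.
\end{proof}

\subsection{The drift and its tubes}
Define the matrix $A(x)$ by $(A(x)y)_j=A_j(x)y_{j+1}$ for $j<n$ and $(A(x)y)_n=0$, and put
$$
R(x;y):=F(x+y)-F(x)-A(x)y.
$$
Let $r\leq1$. We apply (H2) along segments cut into $\lceil|y|\rceil$ equal pieces, and use $\nu_{j+1}=\nu_j-2$. For $j<n$ this gives
\begin{gather}
|A_j(x+\Theta_ry)-A_j(x)|\lesssim\delta r^{\beta_j}(1+|y|),\label{Aosc}\\
|R_j(x;\Theta_ry)|\lesssim\delta r^{\nu_j-2}(1+|y|)^2,\qquad|R_n(x;\Theta_ry)|\lesssim\delta r^\eta(1+|y|),\label{R}
\end{gather}
and, since the $A_j$ are bounded,
\begin{equation}\label{Fr}
|F^{[r]}(t,x)-F^{[r]}(t,y)|\lesssim1+|x-y|.
\end{equation}

Fix an even Schwartz function $\chi\geq0$ with integral one and spectrum in $\{\ell\leq1\}$, and let $F^l(x):=\<F,\chi\>_{l,x}$ for $l\geq0$. As an average of translates of $F$, the drift $F^l$ satisfies (H1) and (H2). By \eqref{R},
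\begin{equation}\label{Fl}
|F^l_j-F_j|\lesssim\delta2^{-l(\nu_j-2)}\quad(j<n),\qquad|F^l_n-F_n|\lesssim\delta2^{-\eta l}.
\end{equation}
Let $\theta$ be a characteristic of $F$. Let $\theta'$ be a characteristic of $F$ and $r\leq1$, or else a characteristic of $F^l$ and $r=2^{-l}$. Then \eqref{Fr}, \eqref{Fl} and Gronwall's inequality yield
\begin{equation}\label{Gr}
|\Theta_{1/r}(\theta_s-\theta'_s)|\lesssim1+|\Theta_{1/r}(\theta_t-\theta'_t)|\qquad\text{for }|s-t|\leq5r^2.
\end{equation}
Let $\cM g(t,x)$ be the supremum of $\fint_Q|g|$ over all tubes $Q\ni(t,x)$ of radius at most $1$.

\begin{lemma}\label{LM}
For all $p,q\in(1,\infty)$ we have $\|(\cM g_k)\|\lesssim\|(g_k)\|$. The same holds for $\cM_\sigma g:=(\cM|g|^\sigma)^{1/\sigma}$ if $1<\sigma<\min\{2,p,q\}$.
\end{lemma}

\begin{proof}
A tube of radius at most $1$ that meets $[i,i+1]\times\R^N$ lies in $X:=(i-2,i+3)\times\R^N$. The function $\ell_*(x):=\max\{\ell(x),|x_1|,\dots,|x_n|\}$ is subadditive. It equals $\ell(x)$ if $\ell(x)\leq1$, and $\max|x_j|$ otherwise. For two characteristics and $s,t\in(i-2,i+3)$,
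$$
\ell_*(\theta_s-\theta'_s)\lesssim\ell_*(\theta_t-\theta'_t)+|t-s|^{1/2}.
$$
This follows from \eqref{Gr}, taking for $r$ the minimum of $1$ and the right-hand side. On $X$ define
$$
\varrho\big((t,x),(s,y)\big):=|t-s|^{1/2}+\inf_\theta\big[\ell_*(x-\theta_t)+\ell_*(y-\theta_s)\big].
$$
By the previous inequality, this is comparable to $|t-s|^{1/2}+\ell_*(y-\theta_s)$ for every characteristic $\theta$ through $(t,x)$. It follows that $\varrho$ is a quasi-metric, and that the ball of radius $r$ about $(t,x)$ lies between two sets of the form
$$
\{(s,y)\in X:|s-t|<(cr)^2,\ \ell_*(y-\theta_s)<cr\}.
$$
The time sections of such a set all have the same volume. Hence $X$ is a space of homogeneous type, and every Muckenhoupt weight $w(t)$ on $\R$ is a Muckenhoupt weight on $X$ with the same exponent, uniformly in $i$. Moreover, on $[i,i+1]\times\R^N$ the operator $\cM$ is dominated by the maximal operator of $X$.

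We use two standard results on spaces of homogeneous type (see \cite[Section 2]{DK}). The maximal operator is bounded on $L^p(w)$ for every Muckenhoupt weight $w$ of exponent $p\in(1,\infty)$. Also, by Rubio de Francia's extrapolation theorem, an inequality between two functions that holds for one exponent and all its weights holds for every exponent and all its weights. Together they give the maximal inequality on $L^p(X,w;\ell^s)$ for $1<p,s<\infty$. Summing over $i\in\mathbb Z$, we obtain the inequality for $\cM$ on $L^p(\R^{1+N},w(t);\ell^s)$. Extrapolation in the variable $t$ then gives it on $L^q(\R;L^p(\R^N;\ell^s))$. Both assertions follow.
\end{proof}

\subsection{The linearized equation}

\begin{lemma}\label{LK}
Let $\bar a(s)\in\mS_\kappa$ and $\bar A_j(s)\in\cE_j$ be measurable in $s\geq0$, and let $\bar A(s)$ be the matrix formed from the $\bar A_j(s)$ as above. Consider the equation
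$$
\p_s\phi_s=\tr\big(\bar a(s)\nabla_n^2\phi_s\big)-\bar A(s)y\cdot\nabla\phi_s.
$$
There are $C>0$ and $c_0\in(0,1)$, independent of $\bar a$ and $\bar A$, such that $\phi_s\in C\e^{-c_0s}\cT_1$ for all $s\geq0$ if $\phi_0=\psi$, and $\phi_s\in C\cT_0$ for $0\leq s\leq1$ if $\phi_0=\varphi$.
\end{lemma}

\begin{proof}
Let $\dot\xi=-\bar A^*\xi$, that is, $\dot\xi_1=0$ and $\dot\xi_{j+1}=-\bar A_j^*\xi_j$. The solution is given by
$$
\hat\phi_s(\xi(s))=\hat\phi_0(\xi(0))\exp\Big(-\int_0^s\bar a\,\xi_n\cdot\xi_n\Big).
$$
The system for $\xi$ is nilpotent. So the linear map $\xi(0)\mapsto\xi(s)$, its inverse and the quadratic form in the exponent have coefficients of polynomial growth in $s$. Since $\hat\psi$ is supported in an annulus, it suffices to prove
$$
\int_0^s|\xi_n|^2\gtrsim s|\xi(0)|^2\qquad\text{for }s\geq1
$$
(compare \cite{DM}). The function $\Theta_{\sqrt s}\,\xi(s\,\cdot)$ solves a system of the same kind, so we may take $s=1$. If the bound failed, there would be solutions with $|\xi(0)|=1$ and $\int_0^1|\xi_n|^2\to0$. Along a subsequence they converge uniformly and their coefficients converge weakly. By convexity the limit solves a system of the same kind, with $|\xi(0)|=1$ and $\xi_n=0$. Each $\bar A_j^*$ is injective, so $\xi_{n-1},\dots,\xi_1$ vanish in turn, a contradiction.
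\end{proof}

\section{\bf Velocity averaging and the resonant term}

In this section $u\in\sD$, $\cN=\cN(u)$ and $Y:=\p_t+F\cdot\nabla$. Put
$$
U_l:=4^lMMu_l,\qquad V_k:=\sum_{l\geq0}2^{-\eta|k-l|}U_l,
$$
so that $\|(V_k)\|\lesssim\|(U_l)\|\lesssim\cN$. Let $\tilde P_l:=S_{l+2}-S_{l-3}$. Then $\tilde P_lg(x)=\<g,\tilde\psi\>_{l,x}$, where $\tilde\psi$ has spectrum in an annulus. The \emph{resonant term} is
$$
\Pi:=\sum_{l\geq1}\pi_l,\qquad\pi_l:=\sum_{j<n}\pi_{j,l},\qquad\pi_{j,l}:=\tilde P_lF_j\cdot\nabla_ju_l.
$$
The function $\pi_{j,l}$ has spectrum in $\{\ell<2^{l+4}\}$. By \eqref{R} and $u_l=S_{l+1}u_l$,
\begin{equation}\label{pi}
|\tilde P_lF_j|\lesssim\delta2^{-l(\nu_j-2)},\qquad|\nabla_ju_l|\lesssim2^{l\nu_j}Mu_l,\qquad|\pi_l|\lesssim\delta4^lMu_l.
\end{equation}
In particular $\|\Pi\|<\infty$, because $u\in\sD$.

\subsection{A commutator estimate}
For a Schwartz function $\phi$ let
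$$
\cC_k(\phi)(x):=\<R(x;\cdot-x)\cdot\nabla u,\phi\>_{k,x}.
$$
An integration by parts shows that
\begin{equation}\label{id}
\<F\cdot\nabla u,\phi\>_{k,x}=F(x)\cdot\<\nabla u,\phi\>_{k,x}-4^k\<u,A(x)y\cdot\nabla\phi\>_{k,x}+\cC_k(\phi)(x).
\end{equation}

\begin{lemma}\label{LC}
Let $k\geq0$ and $\ell(x-x')\leq2^{-k}$. Then
\begin{align}
\Big|\cC_k(\phi)(x)-\sum_{l>k}\<\pi_l,\phi\>_{k,x}\Big|&\lesssim\delta V_k(x')&&\text{for }\phi\in\cT_0,\label{C1}\\
|\cC_k(\phi)(x)|&\lesssim\delta V_k(x')+G_k\Pi(x')&&\text{for }\phi\in\cT_k.\label{C2}
\end{align}
\end{lemma}

\begin{proof}
Let $I_{j,l}:=\<R_j(x;\cdot-x)\cdot\nabla_ju_l,\phi\>_{k,x}$. By \eqref{om}, \eqref{R} and \eqref{pi},
$$
|I_{n,l}|\lesssim\delta2^{-\eta k-l}U_l(x'),\qquad|I_{j,l}|\lesssim\delta2^{(l-k)(\nu_j-2)}U_l(x')\quad(j<n).
$$
This suffices when $j=n$ or $l\leq k$. Let $j<n$ and $l>k$. The function $R_j(x;\cdot-x)-\tilde P_lF_j$ differs from $(1-\tilde P_l)F_j$ by a polynomial. Its spectrum therefore lies in $\{\ell\leq2^{l-2}\}\cup\{\ell\geq2^{l+2}\}$, and its product with $\nabla_ju_l$ has spectrum in $\{\ell\geq2^{l-2}\}$. Lemma \ref{LG}(ii) gives
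$$
|I_{j,l}-\<\pi_{j,l},\phi\>_{k,x}|\lesssim\delta2^{(l-k)(\nu_j-2-L)}U_l(x')\leq\delta2^{k-l}U_l(x').
$$
This proves \eqref{C1}. For $l\leq k$ we have $G_k\pi_l\lesssim\delta2^{l-k}U_l$ by Lemma \ref{LG}(i). So \eqref{C2} follows from \eqref{C1} and \eqref{flat}.
\end{proof}

Let $Y_l:=\p_t+F^l\cdot\nabla$. For $l\geq1$, \eqref{id} gives
$$
Y_lu_l=P_lYu+(F^l-F)\cdot\nabla u_l+4^l\<u,A(x)y\cdot\nabla\psi\>_{l,x}-\cC_l(\psi).
$$
The spectrum of $A(x)y\cdot\nabla\psi$ is contained in that of $\psi$, so only $u_{l-1},u_l,u_{l+1}$ contribute to the third term. By \eqref{Fl} and \eqref{C2} we get $|Y_lu_l|\lesssim|P_lYu|+V_l+G_l\Pi$. Hence
\begin{equation}\label{Yl}
\|(Y_lu_l)_{l\geq1}\|\lesssim\|Yu\|+\cN+\|\Pi\|.
\end{equation}

\subsection{An averaging lemma}
Here $(\cdot,\cdot)$ and $\|\cdot\|_2$ refer to $L^2(\R^{1+N})$. No regularity in time is assumed.

\begin{lemma}\label{LA}
Let $j<n$ and $0<\mu\leq1$. Let $b(t,x)$ be a locally bounded vector field, smooth in $x$, such that $\nabla_{j+1}b_i=0$ for $i<j$ and
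$$
|\nabla b|\lesssim1,\qquad\nabla_{j+1}b_j\in\cE_j,\qquad|\nabla\nabla_{j+1}b_j|\lesssim\mu.
$$
Let $\Phi_s$ be the flow of $\p_t+b\cdot\nabla$ on $\R^{1+N}$, and let $Jh:=\int_0^1(1-s)^\iota\,h\circ\Phi_s\dif s$, where $\iota\in\{0,1\}$. Suppose that $\Gamma:\R^{1+N}\to\R^{d_j}$ satisfies
$$
\|\Gamma\|_2+\|\nabla\Gamma\|_2\leq1,\qquad\|\nabla_i\Gamma\|_2+\|\nabla\nabla_i\Gamma\|_2\leq\mu\quad\text{for }i>j.
$$
Then $|(Jh,\dv_{x_j}\Gamma)|\lesssim\mu^{1/6}\|h\|_2$.
\end{lemma}

\begin{proof}
Write $\Phi_s(t,x)=(t+s,X_s(t,x))$. For $|s|\leq1$,
\begin{equation}\label{DX}
\nabla X_s=I+\int_0^s(\nabla b)\circ\Phi_\tau\dif\tau+O(s^2).
\end{equation}
The Jacobian of $\Phi_s$ is $\e^{O(s)}$, and so
\begin{equation}\label{Jac}
(g_1\circ\Phi_s,g_2\circ\Phi_s)=(g_1,g_2)+O(|s|)\|g_1\|_2\|g_2\|_2.
\end{equation}
For $0<s\leq1$ put $\mathsf B_s:=\fint_0^s(\nabla_{j+1}b_j)\circ\Phi_\tau\dif\tau$. Then $\mathsf B_s\in\cE_j$ and $|\nabla\mathsf B_s|\lesssim\mu$. Let $\gamma$ be a component of $\Gamma$. By the chain rule and \eqref{DX},
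$$
\nabla_{j+1}(\gamma\circ\Phi_s)=s\,\mathsf B_s^*\,(\nabla_j\gamma)\circ\Phi_s+e_s,\qquad\|e_s\|_2\lesssim s^2\|\nabla\gamma\|_2+\sum_{i>j}\|\nabla_i\gamma\|_2\lesssim s^2+\mu.
$$
Therefore
$$
(\nabla_j\gamma)\circ\Phi_s=s^{-1}(\mathsf B_s\mathsf B_s^*)^{-1}\mathsf B_s\big(\nabla_{j+1}(\gamma\circ\Phi_s)-e_s\big).
$$
Multiply by $H:=\dv_{x_j}\Gamma$ and integrate by parts in $x_{j+1}$. The derivative falls on $H$ or on the matrix, and in both cases it produces a factor $\mu$. Combining this with the trivial bound, we find
$$
|(H\circ\Phi_s,H)|\lesssim\min\{1,s+\mu/s\}\leq s+(\mu/s)^{1/2}.
$$
Let $\tau:=\mu^{1/3}$ and $H_\tau:=\fint_0^\tau H\circ\Phi_s\dif s$. By \eqref{Jac},
$$
\|H_\tau\|_2^2\lesssim\tau+\fint_0^\tau\!\!\fint_0^\tau|(H\circ\Phi_{|s-s'|},H)|\dif s\dif s'\lesssim\tau+(\mu/\tau)^{1/2}\lesssim\mu^{1/3}.
$$
The weight $(1-s)^\iota1_{[0,1]}(s)$ has bounded variation, so $\|(Jh)\circ\Phi_{-s}-Jh\|_2\lesssim s\|h\|_2$. Using \eqref{Jac} again, we conclude that
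$$
|(Jh,H)|\leq|(Jh,H_\tau)|+C\tau\|h\|_2\lesssim\mu^{1/6}\|h\|_2,
$$
as claimed.
\end{proof}

\subsection{Summation of the resonant term}

\begin{proposition}\label{PR}
If $\delta$ is small enough, then $\|\Pi\|\lesssim\delta(\cN+\|Yu\|)$.
\end{proposition}

\begin{proof}
It suffices to show that for each $j<n$,
\begin{equation}\label{goal}
\Big\|\sum_{l\geq1}\pi_{j,l}\Big\|\lesssim\delta\big(\cN+\|(Y_lu_l)_{l\geq1}\|\big).
\end{equation}
Indeed, we can then insert \eqref{Yl} and absorb $\delta\|\Pi\|$.

\medskip
(1) Suppose that $\beta_j=\eta$. By \eqref{LP} and the location of the spectrum of $\pi_{j,l}$,
\begin{equation}\label{summ}
\Big\|\sum_{l\geq1}\pi_{j,l}\Big\|\lesssim\sum_{m\geq-4}\big\|(P_{l-m}\pi_{j,l})_{l\geq m\vee1}\big\|.
\end{equation}
Let $\Phi^l_s$ be the flow of $4^{-l}Y_l$, and let $J^\iota_lh:=\int_0^1(1-s)^\iota h\circ\Phi^l_s\dif s$. An integration by parts in $s$ gives $4^lu_l=J^0_l(4^lu_l)-J^1_l(Y_lu_l)$. Hence
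\begin{equation}\label{rep}
P_{l-m}\pi_{j,l}=T^0_{m,l}(4^lu_l)-T^1_{m,l}(Y_lu_l),
\end{equation}
where
$$
T^\iota_{m,l}h:=4^{-l}P_{l-m}\big(\tilde P_lF_j\cdot\nabla_jS_{l+1}J^\iota_lh\big).
$$
We prove two bounds for these linear operators. Put $r=2^{-l}$. The substitution $(t,x)\mapsto(r^2t,\Theta_rx)$ turns $4^{-l}Y_l$ into $\p_t+b\cdot\nabla$ with $b=\chi*F^{[r]}$. By \eqref{Fr}, $|\nabla b|\lesssim1$. So the Jacobian of $\Phi^l_s$ is comparable to $1$ for $0\leq s\leq1$.

Let $\theta$ be a characteristic through $(t,x)$. By \eqref{Gr}, $\Phi_s^l$ maps $\{t\}\times B(x,r)$ into $\{t+sr^2\}\times B(\theta_{t+sr^2},Cr)$. Thus
$$
\fint_{B(x,r)}|J^\iota_lh(t,\cdot)|\lesssim\fint_{Q_r(t,\theta)}Mh\leq\cM Mh(t,x).
$$
Next, $r^{\nu_j}|\nabla_jS_{l+1}g|$ is dominated by the maximal function of $x\mapsto\fint_{B(x,r)}|g|$, because $\omega\lesssim\omega*1_{B(0,1)}$. With \eqref{pi} we obtain $|T^\iota_{m,l}h|\lesssim\delta MM\cM Mh$. By \eqref{LP} and Lemma \ref{LM},
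\begin{equation}\label{T1}
\|(T^\iota_{m,l}h_l)_l\|\lesssim\delta\|(h_l)\|\qquad\text{for all exponents }p,q\in(1,\infty).
\end{equation}

Now let $0\leq m\leq l$ and $\mu:=2^{-\eta m}$, so that $\mu\geq r^\eta$ and $\mu\geq2^{-m}$. By \eqref{Aosc}, $b$ satisfies the assumptions of Lemma \ref{LA}. In the rescaled variables $T^\iota_{m,l}$ becomes
$$
Th=P(\mathsf f\cdot\nabla_jS_1Jh),\qquad\mathsf f:=\tilde\psi*F_j^{[r]},
$$
where $P$ is a bounded real Fourier multiplier supported in $\{\ell\leq2^{1-m}\}$. Thus $\|\nabla Pg\|_2\lesssim\mu\|g\|_2$. We also have $|\mathsf f|\lesssim\delta$ by \eqref{pi}, $|\nabla_{j+1}\mathsf f|\lesssim\delta\mu$ by \eqref{Aosc}, and $\nabla_i\mathsf f=0$ for $i>j+1$. Hence $\Gamma:=S_1(\mathsf fPg)$, divided by $C\delta\|g\|_2$, satisfies the assumptions of Lemma \ref{LA}. It follows that
$$
|(Th,g)|=|(Jh,\dv_{x_j}\Gamma)|\lesssim\delta2^{-\eta m/6}\|h\|_2\|g\|_2.
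$$
So for $p=q=2$, \eqref{T1} holds with the additional factor $2^{-\eta m/6}$.

For general $p,q$, write $(\frac1p,\frac1q)=\vartheta(\frac12,\frac12)+(1-\vartheta)(\frac1{p_1},\frac1{q_1})$ with $\vartheta\in(0,1)$ and $p_1,q_1\in(1,\infty)$. The Riesz--Thorin theorem for mixed norms \cite{BP} gives \eqref{T1} with the additional factor $2^{-\vartheta\eta m/6}$. Now \eqref{goal} follows from \eqref{summ} and \eqref{rep}.

\medskip
(2) Suppose that $\alpha_j=\eta$. Multiply the Fourier transform of $\tilde\psi$ by a cutoff in $\xi_{j+1}$ that equals $1$ near $0$ and has small support, and call the resulting function $\Psi'$. Then $\hat\Psi'$ vanishes on the subspace $\{\xi_i=0\text{ for all }i\neq j+1\}$, so $\Psi'$ annihilates functions of $y_{j+1}$ alone. Moreover, $\tilde\psi-\Psi'=\dv_{y_{j+1}}\Psi$ for a Schwartz field $\Psi$ with integral zero. By (H2), $|\<F_j,\Psi'\>_{l,x}|\lesssim\delta2^{-l(\nu_j-2+\eta)}$. Integrating by parts in the other term, we get
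$$
2^{l(\nu_j-2)}|\tilde P_lF_j|\lesssim\gamma_l:=G_lA_j+\delta2^{-\eta l}.
$$
Apply Lemma \ref{LG}(iv) to $A_j-A_j(x)$ with $K=\sigma=2$. By \eqref{Aosc},
$$
\fint_{B(x,2^{-k})}\Big(\sum_{l\geq k}\gamma_l^2\Big)^{1/2}\leq C_1\delta\qquad\text{for all }x\text{ and }k\geq1.
$$
We now use an argument of Frazier and Jawerth \cite{FJ}. The set $\Omega_k:=\{\sum_{l\geq k}\gamma_l^2\leq(2C_1\delta)^2\}$ fills at least half of every ball of radius $2^{-k}$. Also $\sum_k\gamma_k^21_{\Omega_k}\leq(2C_1\delta)^2$, as one sees by considering the first $\Omega_k$ that contains a given point. By \eqref{om} and \eqref{flat}, $\gamma_l|S_{l+4}g|\lesssim M(1_{\Omega_l}\gamma_lMg)$. Hence, for $g$ in the unit ball of the dual of $\mL$,
$$
\Big|\int g\sum_l\pi_{j,l}\Big|=\Big|\sum_l\int\pi_{j,l}\,S_{l+4}g\Big|\lesssim\int\sum_lU_l\,M(1_{\Omega_l}\gamma_lMg)\lesssim\delta\cN,
$$
by H\"older's inequality and \eqref{LP}. This proves \eqref{goal}.
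\end{proof}

\section{\bf Proof of Theorem \ref{Main}}

\subsection{The diffusion coefficient}
Let $u\in\sD$ and $\cN=\cN(u)$. Define
$$
E_k(t,x):=\inf_{\bar a\in\mS_\kappa}G_k\big[\tr\big((a(t,\cdot)-\bar a)\nabla_n^2u(t,\cdot)\big)\big](x).
$$
These functions inherit the property \eqref{flat}, and $\|(E_k)\|\lesssim\cN$ by Lemma \ref{LG}(iii). Fix exponents $1<\sigma_1<\sigma<\min\{2,p,q\}$.

\begin{lemma}\label{La}
For each $\eps\in(0,1)$ there are $k_0\geq1$ and $\delta_0>0$, depending only on $\eps$ and the data, with the following property. If $\delta\leq\delta_0$, there are functions $W_k$, $k\geq k_0$, such that $\|(W_k)\|\lesssim\eps^{1-1/\sigma}\cN$ and
$$
\fint_QE_k\leq\inf_QW_k\qquad\text{for every tube $Q$ of radius }2^{-k}.
$$
\end{lemma}

\begin{proof}
Put $\Sigma_k:=(\sum_{l\geq k}E_l^2)^{1/2}$, $Z:=\cM_\sigma M\nabla_n^2u$ and $K:=2^{k_0}$. Let $Q=Q_{2^{-k}}(\tau,\theta)$ with $k\geq k_0$, and let $\bar a$ be given by (H3) for $Q'=Q_{K2^{-k}}(\tau,\theta)$. Apply Lemma \ref{LG}(iv) to $\tr((a-\bar a)\nabla_n^2u)$ on each time section of $Q$. Since $a-\bar a$ is bounded, H\"older's inequality gives
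\begin{align*}
\fint_Q\Sigma_k&\lesssim K^{D+2}\Big(\fint_{Q'}|a-\bar a|^{\sigma_1}|\nabla_n^2u|^{\sigma_1}\Big)^{1/\sigma_1}+K^{-1}\fint_QM\nabla_n^2u\\
&\lesssim\big(K^{D+2}\delta^{1/\sigma_1-1/\sigma}+K^{-1}\big)\inf_QZ.
\end{align*}
Choose $k_0$, and then $\delta_0$, so that $\fint_Q\Sigma_k\leq\eps^2\inf_QZ$. The sets $\Omega_k:=\{\Sigma_k\leq\eps Z\}$ then satisfy $|Q\setminus\Omega_k|\leq\eps|Q|$. As before, $\sum_kE_k^21_{\Omega_k}\leq\eps^2Z^2$. By H\"older's inequality and Lemma \ref{LM}, the functions
$$
W_k:=\cM(E_k1_{\Omega_k})+\eps^{1-1/\sigma}\cM_\sigma E_k
$$
have both properties.
\end{proof}

\subsection{The a priori estimate}
Let $\lambda\geq1$ and $f=(\lambda-\p_t-\sL_t)u$. Fix $k\geq0$, a point $(t,x)$, a characteristic $\theta$ through it, and a measurable $\bar a:\R\to\mS_\kappa$. Let $\phi_s$ be the solution in Lemma \ref{LK} with coefficients
$$
\bar a(t+4^{-k}s),\qquad A(t+4^{-k}s,\theta_{t+4^{-k}s}),
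$$
and with $\phi_0=\psi$ if $k\geq1$, $\phi_0=\varphi$ if $k=0$. Put $I(s):=\<u(t+s,\cdot),\phi_{4^ks}\>_{k,\theta_{t+s}}$. By \eqref{id}, for almost every $s$,
$$
\lambda I(s)-I'(s)=\big\<f+\tr((a-\bar a)\nabla_n^2u),\phi_{4^ks}\big\>_{k,\theta_{t+s}}+\cC_k(\phi_{4^ks})(\theta_{t+s}),
$$
where the right-hand side is taken at time $t+s$. Moreover,
$$
u_k(t,x)=I(0)=\int_0^1\e^{-\lambda s}\big[(1-s)(\lambda I-I')(s)+I(s)\big]\dif s.
$$
The infimum defining $E_k$ can be taken over a countable set. So we can choose $\bar a$ to attain it along $\theta$ up to an arbitrarily small error. Put
$$
H_k:=G_kf+G_ku+G_k\Pi+\delta V_k.
$$
Let $\Lambda$ be either $4^k$ or $4^k+\lceil\lambda\rceil$, and let $r=\Lambda^{-1/2}\leq2^{-k}$. Lemma \ref{LK}, \eqref{flat} and \eqref{C2} give
\begin{align*}
\Lambda|u_k(t,x)|&\lesssim\int_0^1\Lambda\e^{-c_0\Lambda s}\fint_{B(\theta_{t+s},r)}(E_k+H_k)(t+s,y)\dif y\dif s\\
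&\lesssim\sum_{0\leq i<\Lambda}\e^{-c_0i}\fint_{Q_r(t+ir^2,\theta)}(E_k+H_k).
\end{align*}
The $i$-th tube lies in $Q_{r\sqrt{i+1}}(t,\theta)$, whose radius is at most $1$. So the average of any $g\geq0$ over it is at most $(i+1)^{1+D/2}\cM g(t,x)$. Using both values of $\Lambda$, and Lemma \ref{La} when $\Lambda=4^k$, we obtain
$$
\lambda|u_k|\lesssim\cM(E_k+H_k)\quad(k\geq0),\qquad4^k|u_k|\lesssim\cM(W_k+H_k)\quad(k\geq k_0).
$$
Since $Yu=\lambda u-f-\tr(a\nabla_n^2u)$, Proposition \ref{PR} and Lemma \ref{LG}(iii) show that
$$
\|(H_k)\|\lesssim\mathcal H:=\|f\|+\|u\|+\delta(\cN+\lambda\|u\|).
$$
By Lemma \ref{LM} and \eqref{LP},
$$
\lambda\|u\|\lesssim\cN+\mathcal H,\qquad\cN\lesssim\eps^{1-1/\sigma}\cN+\mathcal H+4^{k_0}\|u\|.
$$
Fix $\eps$ so that $\eps^{1-1/\sigma}\cN$ can be absorbed. This fixes $k_0$ and $\delta_0$, and gives $\cN+\lambda\|u\|\lesssim\mathcal H$. Hence there is $\lambda_0$ such that, for small $\delta$ and all $\lambda\geq\lambda_0$,
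\begin{equation}\label{ap}
\lambda\|u\|+\cN(u)+\|Yu\|\lesssim\|f\|.
\end{equation}
By \eqref{N}, this proves \eqref{est}.

\subsection{Density of the range}
We proceed in three steps.

\medskip
(1) Fix $F$, and complete $\sD$ in the norm $\cN(u)+\|Yu\|$. The operators $\lambda-\p_t-\sL_t$ extend to bounded maps from this space to $\mL$. By \eqref{ap} they are bounded below, uniformly when $\lambda\geq\lambda_0$ and $a$ is replaced by $\tau a+(1-\tau)I$, $0\leq\tau\leq1$. By the method of continuity, if the range is dense for $a=I$ and one $\lambda\geq\lambda_0$, then it is dense for all admissible $a$ and $\lambda$. From now on $a=I$. Write $\cK=\lambda-\p_t-\sL_t$, and let $\cK^m$ be the same operator with drift $F^m$.

\medskip
(2) The spatial derivatives of $F^m$ of every positive order are bounded. Let $X^{t,x}$ be the solution of $\mathrm dX_s=F^m(s,X_s)\dif s+(0,\dots,0,\sqrt2\dif W_s)$ with $X_t=x$, where $W$ is a Brownian motion. The noise is additive, so the derivatives of $x\mapsto X^{t,x}_{t+s}$ have deterministic bounds, and its Jacobian is at least $\e^{-C_ms}$. For $f\in C_c^\infty(\R^{1+N})$, the function
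$$
u(t,x)=\int_0^\infty\e^{-\lambda s}\,\mE f(t+s,X^{t,x}_{t+s})\dif s
$$
solves $\cK^mu=f$ and is locally Lipschitz in $t$ with values in the Schwartz space. It belongs to $\mL$ if $\lambda>C_m$. Cutting it off slowly in time, we see that $\cK^m\sD$ is dense for large $\lambda$. By (1), applied to $F^m$, it is dense for all $\lambda\geq\lambda_0$.

\medskip
(3) Let $\|f\|=1$. Choose $u=u^{(m)}\in\sD$ with $\|\cK^mu-f\|\leq1/m$. By \eqref{ap} for $F^m$, we have $\cN(u)\lesssim1$. By \eqref{id},
\begin{equation}\label{den}
\cK S_mu=S_m\cK^mu+(F^m-F)\cdot\nabla S_mu+\cC_m(\varphi)-4^m\<u,A^m(x)y\cdot\nabla\varphi\>_{m,x},
\end{equation}
where $\cC_m$ and $A^m$ are formed with $F^m$. The first term on the right tends to $f$. The second is $O(\delta V_m)$ by \eqref{Fl}. So is the third, by \eqref{C1} and \eqref{pi}, since $\tilde P_lF^m=0$ for $l\geq m+4$.

The functions $4^m\<u,y_{j+1}\otimes\nabla_j\varphi\>_{m,x}$ have spectrum in $\{2^m\leq\ell\leq2^{m+1}\}$. They are therefore bounded in $\mL$ and tend weakly to zero. Since $A$ is bounded and $|A^m-A|\lesssim\delta$, the last term of \eqref{den} is a weakly null sequence plus a term of norm $O(\delta)$.

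Thus $\cK S_mu^{(m)}$ has a weak cluster point within distance $C\delta$ of $f$. The closure of $\cK\sD$ is weakly closed, so it contains this point. If $C\delta\leq1/2$, every unit vector is within distance $1/2$ of this closed subspace, which must then be all of $\mL$ by Riesz's lemma. Theorem \ref{Main} is proved.\qed

\section{\bf Proof of Theorem \ref{Sharp}}

Let $\mathsf S(u)$ denote the left-hand side of \eqref{fail}, and use the same symbol for functions of $x$ alone. We need the classical inequalities
\begin{equation}\label{cl}
\|\nabla_n^2w\|_p\lesssim\|\Delta_{x_n}w\|_p,\qquad\|w(\cdot+z)-w\|_p\lesssim|z|^{2/\nu_k}\big\|\Delta_{x_k}^{1/\nu_k}w\big\|_p,
\end{equation}
where $z$ lies in the $k$-th block and $k<n$.

In each case we construct a sequence of bounded drifts $b$, Lipschitz in $x$, and functions $u\in\sD$ with
\begin{equation}\label{ratio}
\mathsf S(u)/\|(\p_t+\sL_t)u\|_p\to\infty.
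\end{equation}
We then replace each pair by $r^{\nu_j-2}b(r^{-2}t,\Theta_{1/r}x)$ and $u(r^{-2}t,\Theta_{1/r}x)$. This preserves the ratio, the critical H\"older seminorms and $\sup|\nabla_{j+1}b|$. For small $r$ it makes $|b|\leq1$ and $\|u\|_p/\mathsf S(u)$ as small as we like. Placing the pairs on disjoint time intervals, we obtain one drift for which \eqref{fail} fails.

It is enough to construct each pair on an interval $[0,T]$, with $u(T)=0$. Indeed, for $t<0$ we take $b=0$ and continue $u$ as a solution of $(\p_t+\sL_t)u=0$, so that $\|u(t)\|_p\leq\|u(0)\|_p$. Multiplying it there by $(1+t/T')_+$ creates an error $O(T'^{1/p-1})$, which tends to $0$ as $T'\to\infty$.

\subsection{Case (i)}
Write $Ax=(x_2,\dots,x_n,0)$ and $\mathsf D_zw=w(\cdot+z)+w(\cdot-z)-2w$. By \eqref{cl}, $\|\mathsf D_zw\|_p\lesssim\ell(z)^2\mathsf S(w)$ for all $z$. Let $w$ solve $\p_sw=\Delta_{x_n}w+Ax\cdot\nabla w$ with $w(0)=h\in C_c^\infty$. Then
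$$
h=w(s)\circ\e^{-sA}-\int_0^s(\Delta_{x_n}w(\tau))\circ\e^{-\tau A}\dif\tau,
$$
and $\ell(\e^{-sA}z)\lesssim\ell(z)$ for $0\leq s\leq\ell(z)^2$. Apply $\mathsf D_z$ and average over these $s$. For $\ell(z)\leq1$ we get
\begin{equation}\label{tr}
\|\mathsf D_zh\|_p\lesssim\ell(z)^{2-2/p}\Big(\int_0^1\mathsf S(w(s))^p\dif s\Big)^{1/p}.
\end{equation}

Let $\mathsf E$ be the matrix for which $(\mathsf Ex)_j=x_i$ and all other blocks of $\mathsf Ex$ vanish. Fix a smooth $g\neq0$ supported in $\{|x|<1/4\}$, and let $h=g\circ\e^{K\mathsf E}$. If $i<j$, take $z$ of length $1/K$ in the $i$-th block and let $K\to\infty$; then $\|h\|_p=\|g\|_p$ and $\ell(z)\to0$. If $i=j$, take a unit vector $z$ in the $n$-th block and let $K\to-\infty$; then $\|h\|_p\to\infty$. In both cases $h(\cdot\pm z)$ vanishes on the support of $h$. So the integral in \eqref{tr} tends to infinity.

Now define
$$
u(t)=\begin{cases}w(1-t),&0\leq t\leq1,\\ g\circ\e^{(1+\eps-t)K\mathsf E/\eps},&1\leq t\leq1+\eps,\\ (2+\eps-t)g,&1+\eps\leq t\leq2+\eps.\end{cases}
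$$
On the middle interval let $b\in C_c^\infty(\R^d;\R^d)$ equal $Kx_i/\eps$ on the support of $u$, so that $(\p_t+b\cdot\nabla_j)u=0$ there. At other times let $b=0$. Then $\|(\p_t+\sL_t)u\|_p\leq C_g+C_{g,K}\eps^{1/p}$, and \eqref{ratio} follows by taking $\eps=\eps(K)$ small.

After rescaling, each drift has a modulus of continuity $s\mapsto C'\min\{s,r^{\nu_i}\}^{(\nu_j-2)/\nu_i}$, with $C'$ independent of $r$. This is at most $\varpi(s)$ for small $r$.

\subsection{Case (ii)}
In this case and the next we may assume $n=2$ and $d=1$, so that $\sL_t=\p_v^2+(v+b)\p_x$, provided that we prove \eqref{ratio} with $\mathsf S(u)$ replaced by
$$
[u]:=\|\p_v^2u\|_p+\sup_{h>0}h^{-2/3}\|u(t,x+h,v)-u(t,x,v)\|_p.
$$
To see this, let $x$ and $v$ be the first coordinates of $x_{n-1}$ and $x_n$, and let $z$ denote all the other coordinates. Multiply $u$ by $\zeta_K(z)=\zeta(\Theta_{1/K}z)$, where $0\neq\zeta\in C_c^\infty$. By \eqref{cl}, $\mathsf S(u\zeta_K)\gtrsim[u]\|\zeta_K\|_p$. The terms of $\sL_t(u\zeta_K)$ that contain a derivative of $\zeta_K$ have norm $O(K^{-2})\|\zeta_K\|_p$, and are negligible as $K\to\infty$.

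For small $\rho>0$, choose a smooth odd function $b_\rho$ with compact support such that $b_\rho(x)=x^{1/3}$ on $[\rho^3,8]$ and the $C^{1/3}$-norm of $b_\rho$ is bounded uniformly in $\rho$. We take $b=\pm6b_\rho$. Let $V_s=v+\sqrt2W_s$ and $\dot X_s=V_s+b(X_s)$, $X_0=x$. For $f$ smooth and bounded with bounded derivatives,
$$
u(t,x,v):=\mE\int_0^{2-t}f(X_s,V_s)\dif s,\qquad0\leq t\leq2,
$$
satisfies $(\p_t+\sL_t)u=-f$. We use two estimates:
\begin{align}
\mP\big(|V_\tau|<4(\rho^2+s-\tau)^{1/2}\text{ for all }\tau\leq s\big)&\gtrsim\rho^{5/4},\qquad|v|\leq1,\ \tfrac12\leq s\leq1,\label{P1}\\
\mP\big(|V_\tau|<4(\rho^2+\tau)^{1/2}\text{ for all }\tau\leq1\big)&\gtrsim\rho^{1/4},\qquad|v|\leq\rho.\label{P2}
\end{align}
To prove them, take $\vartheta=\rho^2+s-\tau$ and $\vartheta=\rho^2+\tau$, respectively, in the functions
$$
H=\vartheta^{-5/8}\e^{-v^2/(4\vartheta)}(16-v^2/\vartheta),\qquad H=\vartheta^{1/8}(16-v^2/\vartheta).
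$$
Then $(\p_\tau+\p_v^2)H$ equals $\frac78v^2\vartheta^{-21/8}\e^{-v^2/(4\vartheta)}$ and $\frac78v^2\vartheta^{-15/8}$, respectively. Both are nonnegative, and $H=0$ for $|v|=4\vartheta^{1/2}$. Optional stopping gives \eqref{P1} and \eqref{P2}.

\medskip
(1) Let $p\leq3$ and $b=-6b_\rho$. Take $f=f_0(x/\rho^3,v/\rho)$, where $0\leq f_0\in C_c^\infty$ equals $1$ on $[-4,4]^2$. Then $\|f\|_p\lesssim\rho^{4/3}$. Let $|x|,|v|\leq1/4$. On the event in \eqref{P1}, $|X_\tau|$ cannot reach $\vartheta^{3/2}$. Indeed, at such a time its derivative would be at most $-2\vartheta^{1/2}$, while that of $\vartheta^{3/2}$ is $-\frac32\vartheta^{1/2}$. Hence $f(X_s,V_s)=1$ on this event, and $u(t,x,v)\gtrsim\rho^{5/4}$ for $t\leq1$.

On the other hand, $u\lesssim\e^{-cv^2}$ everywhere, by the Gaussian tail of $V$. Taking a second difference in $v$ with step $\log(1/\rho)$, we obtain
$$
\|\p_v^2u\|_p\gtrsim\rho^{5/4}/\log^2(1/\rho).
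$$
Since $5/4<4/3$, \eqref{ratio} follows as $\rho\to0$.

\medskip
(2) Let $p>3$ and $b=6b_\rho$. Take $f=f(x)$ smooth and nondecreasing, with $f=0$ for $x\leq0$ and $f=1$ for $x\geq1/4$. Let $-3\rho^3<x<-\rho^3$ and $|v|\leq\rho$. Consider the solutions starting from $x$ and from $x+4\rho^3$, driven by the same $V$. They are always ordered. On the event in \eqref{P2}, the same comparison of derivatives shows that the first stays below $-\vartheta^{3/2}$ and the second above $\vartheta^{3/2}$. Hence
$$
u(t,x+4\rho^3,v)-u(t,x,v)\gtrsim\rho^{1/4}\qquad\text{for }t\leq1.
$$
Put $w=\zeta u$ with $\zeta=\exp(-\sqrt{1+x^2+v^2})$. Since $0\leq u\leq2$, we get $[w]\gtrsim\rho^{-7/4+4/p}\to\infty$. Since $|\p_v\zeta|\leq\zeta$, the product rule and interpolation give
$$
\|(\p_t+\sL_t)w\|_p\lesssim1+\|\p_vw\|_p\lesssim1+[w]^{1/2}.
$$
So \eqref{ratio} holds for $w$.

\subsection{Case (iii)}
We make the resonant term cancel a given source. The iteration uses concentrated oscillations, in the spirit of the convex integration scheme of \cite{MS}.

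Fix $0\neq u^0\in C_c^\infty(\R^3)$ and a bounded open set $\mathcal O$ containing its support. Let $f=(\p_t+v\p_x+\p_v^2)u^0$. Fix $\phi\in C_c^\infty(-\frac12,\frac12)$ with $0\leq\phi\leq1$ and $\phi=1$ near $0$, and put $c_\phi=\frac12(\int\phi^2)^2\int\phi$. Let $m$ be a large integer. Starting from $b^0=0$ and $u^0$, we construct $b^l,u^l\in C_c^\infty(\mathcal O)$ for $l\leq m^9$, with $|b^l|<1$ and $|\p_vb^l|\leq1/m$. Write $f^l=(\p_t+(v+b^l)\p_x+\p_v^2)u^l$. The constants below are independent of $m$ and $l$.

Given $b^{l-1}$ and $u^{l-1}$, put $F=v+b^{l-1}$ and $\sigma_l=\phi(m\p_vb^{l-1})$. Let $\Lambda$ be large, depending on all earlier choices. Tile $\R^3$ by a grid of boxes with sides $\Lambda^{-2},\Lambda^{-2},m^5\Lambda^{-1}$ in the variables $t,x,v$. In a box with center $z_0=(t_0,x_0,v_0)$ and $f(z_0)\neq0$, set
\begin{align*}
\zeta&=\phi(\Lambda^2(t-t_0))\,\phi(\Lambda^2(x-x_0)),\qquad\Phi=\Lambda^3(x-F(z_0)t),\\
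\tilde b&=m^{-1}\Lambda^{-1}\sigma_l(z_0)\,\zeta\,\phi(m^{-5}\Lambda(v-v_0))\cos\Phi,\\
\tilde u&=-c_\phi^{-1}m^{-3}\Lambda^{-2}f(z_0)\,\zeta\,\phi(\Lambda(v-v_0))\sin\Phi.
\end{align*}
In the other boxes set $\tilde b=\tilde u=0$. Let $b^l=b^{l-1}+\tilde b$ and $u^l=u^{l-1}+\tilde u$. Weak limits below are weak-$*$ limits in $L^\infty$ as $\Lambda\to\infty$.

We have $|\p_v\tilde b|\lesssim m^{-6}$, and $\tilde b\neq0$ only in boxes with $|\p_vb^{l-1}(z_0)|<1/(2m)$. So the bounds on $b^l$ persist for large $\Lambda$. Since $\p_v\tilde b\to0$ weakly, we can also arrange that $\|\p_vb^l\|_2^2\leq\|\p_vb^{l-1}\|_2^2+Cm^{-12}$. Thus $\|\p_vb^l\|_2^2\lesssim m^{-3}$ at every step, and by Chebyshev's inequality
\begin{equation}\label{bad}
|\{\sigma_l\neq1\}|\lesssim1/m.
\end{equation}

Next consider
$$
e_l:=f^l-f^{l-1}+m^{-9}\sigma_lf=(\p_t+F\p_x+\p_v^2)\tilde u+\tilde b\,\p_x\tilde u+\tilde b\,\p_xu^{l-1}+m^{-9}\sigma_lf.
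$$
On the support of $\tilde u$ we have $|F-F(z_0)|\lesssim\Lambda^{-1}$ for large $\Lambda$, and so $|(\p_t+F\p_x)\Phi|\lesssim\Lambda^2$. Hence the first two terms on the right are $O(m^{-3})$. They vanish outside the union $Z$ of the slabs $\{|v-v_0|\leq1/(2\Lambda)\}$, and $1_Z\to m^{-5}$ weakly. The first term tends weakly to $0$, because it is bounded and $\tilde u\to0$ uniformly. Averaging over the boxes shows that the second tends weakly to $-m^{-9}\sigma_lf$. The third tends to $0$ uniformly. Therefore
$$
e_l\to0\text{ weakly},\qquad|e_l|\lesssim m^{-3}1_Z+m^{-9}\text{ for large }\Lambda.
$$
Let $\Sigma_l=e_1+\dots+e_l$. By Taylor's formula,
$$
\cosh(m\Sigma_l)\leq(1+Cm^2e_l^2)\cosh(m\Sigma_{l-1})+me_l\sinh(m\Sigma_{l-1}).
$$
So for large $\Lambda$,
$$
\int_{\mathcal O}\cosh(m\Sigma_l)\leq(1+Cm^{-9})\int_{\mathcal O}\cosh(m\Sigma_{l-1}).
$$
We fix $\Lambda=\Lambda_l\geq2\Lambda_{l-1}$, where $\Lambda_0=m$, so that all these requirements are met.

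Let $b$ and $u$ be the functions obtained after $m^9$ steps. The last inequality gives $\int_{\mathcal O}\cosh(m\Sigma_{m^9})\lesssim1$, and hence $\|\Sigma_{m^9}\|_p\lesssim1/m$. Together with \eqref{bad}, this yields
$$
\|(\p_t+\sL_t)u\|_p=\Big\|\Sigma_{m^9}+m^{-9}\sum_{l=1}^{m^9}(1-\sigma_l)f\Big\|_p\lesssim m^{-1/p}.
$$
Since $u\to u^0$ in $L^p$ as $m\to\infty$, we have $[u]\gtrsim1$, and \eqref{ratio} follows. Finally,
$$
|b(t,x+h,v)-b(t,x,v)|\lesssim m^{-1}\sum_l\min\{\Lambda_l^2|h|,\Lambda_l^{-1}\}\lesssim m^{-1}|h|^{1/3}.
$$
Thus the $m$-th drift is smooth with compact support, and both $\sup|\p_vb|$ and its $C^{1/3}$-seminorm in $x$ are $O(1/m)$. The drift assembled from these pieces therefore belongs to the class (iii). Theorem \ref{Sharp} is proved.\qed

\end{document}
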